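\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent\textsc{Proof}\quad}{\hfill$\blacksquare$\par\medskip}

\newcommand{\K}{\mathsf{K}}
\newcommand{\hK}{\widehat{\K}}
\newcommand{\Kh}{\mathsf{Kh}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\PL}{\mathbf{PL}}
\newcommand{\DELKh}{\mathbf{DELKh}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cc}{2^{\aleph_0}}
\newcommand{\Cons}{\mathsf{Cons}}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\Code}{\mathsf{Code}}
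\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\lra}{\leftrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Knowing How to Solve Arbitrary Problems:\\ Axiomatization and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the epistemic reading of inquisitive logic due to Wang, Wang and Wang, an agent \emph{knows how} a formula is true if a single BHK-resolution of it works in every world she considers possible. Their axiomatization depends on each atom having just one potential resolution. We remove this assumption and determine, for every bound on the number of resolutions, which of the resulting logics can be axiomatized. With no bound, the valid know-how formulas form Skvortsov's logic of infinite problems. We give this logic a finite, strongly complete calculus, consisting of Kreisel--Putnam logic, two axioms for an auxiliary constant, and one rule. Under an infinite bound $\kappa$ the calculus remains complete if $\kappa\geq\cc$, whereas the logic is $\Pi^1_1$-hard if $\kappa<\cc$. The full dynamic epistemic logic cannot be axiomatized under any infinite bound, and with no bound it is many-one equivalent to full second-order logic. The same holds for the purely propositional logic obtained by adding the tensor of dependence logic.
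\end{abstract}

\section{Introduction}

The BHK-interpretation explains a formula by saying what counts as a solution to the problem it poses \cite{Kol}. Wang, Wang and Wang \cite{WWW} turned this explanation into an epistemic semantics. At each possible world a formula $\alpha$ has a set of \emph{resolutions}, and $\Kh\alpha$ says that one resolution works at all the worlds the agent cannot exclude. They showed that the valid $\Kh$-formulas are those of inquisitive logic \cite{CR}. They also axiomatized the full logic of $\Kh$, the know-that modality $\K$ and an update modality $\Box$, and proved it decidable.

These results rest on the assumption that an atom has exactly one potential resolution, so that $\K p\to\Kh p$ is valid. The assumption suits inquisitive semantics, but problems in general do not satisfy it: one may know that a safe can be opened without knowing the combination. Indeed, \cite{WWW} is presented as one case of a programme for giving an epistemic account of intuitionistic logic and its relatives, with dependence logic and quantifiers among the next targets. The basic question for that programme is therefore: \emph{what is the logic of knowing how when a problem may have many candidate solutions, and can it be axiomatized?}

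Two things are known, and both concern only the intuitionistic connectives. Finite sets of candidates give Medvedev's logic \cite{Med}, which was recently shown not to be recursively axiomatizable \cite{AK,Paw}. Arbitrary sets give Skvortsov's logic, which is recursively axiomatizable \cite{Skv} but undecidable \cite{AK}. We know of no finite calculus for it in the literature. Nor do we know of any result on countable sets of candidates, which is the natural case if proofs of atomic statements are finite objects.

We answer the question for every cardinal bound and for three languages: the intuitionistic one, its extension by the tensor $\otimes$, and the dynamic epistemic language of \cite{WWW}.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
potential resolutions of an atom & $\bot,\land,\lor,\to$ & with $\otimes$, or with $\K,\Kh,\Box$\\
\hline
at most $n$ & decidable & decidable\\
finitely many & $\Pi^0_1$-complete \cite{AK,Paw} & $\Pi^0_1$-complete\\
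at most $\kappa$, where $\aleph_0\leq\kappa<\cc$ & $\Pi^1_1$-hard & $\Pi^1_1$-hard\\
at most $\kappa$, where $\kappa\geq\cc$ & finite calculus & not analytical\\
no bound & finite calculus & as hard as second-order logic\\
\hline
\end{tabular}
\end{center}

The new content lies in the last three rows. Our main contributions are the following.
\begin{itemize}
\item We give a finite, strongly complete calculus for the logic of arbitrary problems. It extends to the static epistemic language and to the universal quantifier.
\item We show that the continuum is the exact threshold for axiomatizability among infinite bounds. In particular, the logic of problems with at most $\aleph_1$ candidates is recursively axiomatizable iff the continuum hypothesis holds.
\item We show that dropping uniqueness takes the decidable logic of \cite{WWW} to the complexity of full second-order logic.
\item We show that the tensor alone has the same effect. Thus a propositional logic without quantifiers or modalities is as hard as second-order logic.
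\end{itemize}

One idea links the positive and the negative results. Suppose that only some states have names. If we say that a state supports a formula whenever all its named parts do, then the intuitionistic connectives keep their meaning on \emph{all} states. This turns a Henkin model into a standard one, at the price of continuum many resolutions. The negative results show that the price cannot be lowered, and that $\otimes$ and $\Box$ can detect unnamed states.

\paragraph{Structure of the paper} Section \ref{sec.pre} recalls support semantics. Section \ref{sec.kh} defines the know-how semantics and states the main theorem. Section \ref{sec.ax} contains the completeness results and Section \ref{sec.lim} the lower bounds. We discuss related work in Section \ref{sec.rel} and list open questions in Section \ref{sec.conc}. We work in ZFC throughout.

\section{Preliminaries: Logics of problems}\label{sec.pre}

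\begin{definition}[Languages $\PL$ and $\PL^\otimes$]
Given a countably infinite set of letters $p$, the language $\PL^\otimes$ is defined by
$$\alpha::=p\mid\bot\mid(\alpha\land\alpha)\mid(\alpha\lor\alpha)\mid(\alpha\to\alpha)\mid(\alpha\otimes\alpha).$$
$\PL$ is its $\otimes$-free fragment. We write $\neg\alpha$ for $\alpha\to\bot$ and $\top$ for $\neg\bot$.
\end{definition}

\begin{definition}[Support]
A \emph{support model} is a pair $\langle W,V\rangle$ where $W\neq\emptyset$ and each $V(p)\subseteq\wp(W)$ contains $\emptyset$ and is closed under subsets. For a \emph{state} $s\subseteq W$:
$$\begin{array}{|lcl|}
\hline
s\Vdash p&\iff& s\in V(p)\\
s\Vdash\bot&\iff& s=\emptyset\\
s\Vdash\alpha\land\beta&\iff& s\Vdash\alpha\text{ and }s\Vdash\beta\\
s\Vdash\alpha\lor\beta&\iff& s\Vdash\alpha\text{ or }s\Vdash\beta\\
s\Vdash\alpha\to\beta&\iff&\text{for all }t\subseteq s,\ t\Vdash\alpha\text{ implies }t\Vdash\beta\\
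s\Vdash\alpha\otimes\beta&\iff& s=t\cup t'\text{ for some }t\Vdash\alpha\text{ and }t'\Vdash\beta\\
\hline
\end{array}$$
We write $\Gamma\Vdash\alpha$ if every state of every model that supports $\Gamma$ supports $\alpha$.
\end{definition}

The $\PL$-formulas supported in all models form \emph{Skvortsov's logic}. Restricting to finite $W$ gives \emph{Medvedev's logic}. Requiring each $V(p)$ to be a powerset gives \emph{inquisitive logic}.

Let $|\alpha|=\{w\in W\mid\{w\}\Vdash\alpha\}$. The following facts are standard and follow directly from the clauses.

\begin{proposition}\label{prop.basic}
\begin{enumerate}
\item Every formula is supported by $\emptyset$, and support passes to subsets (persistence). All instances of intuitionistic theorems are supported by all states.
\item On singletons the connectives are classical, with $\otimes$ read as disjunction.
\item $s\Vdash\neg\alpha$ iff $s\cap|\alpha|=\emptyset$, and $s\Vdash\neg\neg\alpha$ iff $s\subseteq|\alpha|$.
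\item $s\Vdash\neg\alpha\to\beta$ iff $s\setminus|\alpha|\Vdash\beta$, and $s\Vdash\neg\neg\alpha\to\beta$ iff $s\cap|\alpha|\Vdash\beta$.
\end{enumerate}
\end{proposition}

\begin{theorem}[\cite{AK,Paw}]\label{thm.ml}
Medvedev's logic is $\Pi^0_1$-complete.
\end{theorem}

\section{Knowing how with many resolutions}\label{sec.kh}

\subsection{Language and models}

We use the language $\DELKh$ of \cite{WWW} without change:
$$\phi::=p\mid\bot\mid(\phi\land\phi)\mid(\phi\lor\phi)\mid(\phi\to\phi)\mid\K\phi\mid\Kh\alpha\mid\Box\phi\qquad(\alpha\in\PL).$$
We write $\hK$ for $\neg\K\neg$. In the models, we let the resolution spaces of the atoms be arbitrary.

\begin{definition}[Resolution model]
A \emph{resolution model} $\M=\langle W,S,R\rangle$ consists of a non-empty set $W$, a non-empty set $S(p)$ for each letter $p$, and a set $R(w,p)\subseteq S(p)$ for each $w\in W$ and each $p$. We extend $S$ and $R$ as follows:
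$$\begin{aligned}
S(\bot)&=\{\bot\}& R(w,\bot)&=\emptyset\\
S(\alpha\land\beta)&=S(\alpha)\times S(\beta)& R(w,\alpha\land\beta)&=R(w,\alpha)\times R(w,\beta)\\
S(\alpha\lor\beta)&=S(\alpha)\sqcup S(\beta)& R(w,\alpha\lor\beta)&=R(w,\alpha)\sqcup R(w,\beta)\\
S(\alpha\to\beta)&=S(\beta)^{S(\alpha)}& R(w,\alpha\to\beta)&=\{f\in S(\beta)^{S(\alpha)}\mid f[R(w,\alpha)]\subseteq R(w,\beta)\}\\
S(\alpha\otimes\beta)&=S(\alpha)\times S(\beta)& R(w,\alpha\otimes\beta)&=(R(w,\alpha)\times S(\beta))\cup(S(\alpha)\times R(w,\beta))
\end{aligned}$$
Here $\sqcup$ is disjoint union. For $s\subseteq W$ let $R(s,\alpha)=\{x\in S(\alpha)\mid x\in R(w,\alpha)\text{ for all }w\in s\}$. For $s\neq\emptyset$, the submodel $\M_s$ has the worlds $s$ and the same $S$ and $R$.
\end{definition}

The last clause is Medvedev's weak disjunction, which was identified with the tensor in \cite{Tensor}.

\subsection{Semantics}

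\begin{definition}[Semantics]
Outside the scope of $\Kh$ the connectives are classical, and:
$$\begin{array}{|lcl|}
\hline
\M,w\vDash p&\iff& R(w,p)\neq\emptyset\\
\M,w\vDash\K\phi&\iff&\M,v\vDash\phi\text{ for all }v\in W\\
\M,w\vDash\Kh\alpha&\iff& R(W,\alpha)\neq\emptyset\\
\M,w\vDash\Box\phi&\iff&\M_s,w\vDash\phi\text{ for all }s\text{ with }w\in s\subseteq W\\
\hline
\end{array}$$
\end{definition}

A resolution model determines a support model by $V(p)=\{s\mid R(s,p)\neq\emptyset\}$. The correspondence between know-how and support proved in \cite{WWW,Tensor} carries over, now with a use of choice.

\begin{proposition}\label{prop.corr}
For all $\alpha\in\PL^\otimes$ and $s\subseteq W$, we have $s\Vdash\alpha$ iff $R(s,\alpha)\neq\emptyset$.
\end{proposition}
\begin{proof}
By induction on $\alpha$. The cases of letters, $\bot$, $\land$ and $\lor$ are immediate. For $x\in S(\alpha)$ put $s_x=\{w\in s\mid x\in R(w,\alpha)\}$, and define $s_y$ for $y\in S(\beta)$ likewise.

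We have $\langle x,y\rangle\in R(s,\alpha\otimes\beta)$ iff $s=s_x\cup s_y$, which gives the case of $\otimes$. If $f\in R(s,\alpha\to\beta)$, $t\subseteq s$ and $x\in R(t,\alpha)$, then $f(x)\in R(t,\beta)$. Conversely, if $s\Vdash\alpha\to\beta$, then each $s_x$ supports $\alpha$ and hence $\beta$. Choosing $f(x)\in R(s_x,\beta)$ for each $x$ gives $f\in R(s,\alpha\to\beta)$.
\end{proof}

Thus $\M_s,w\vDash\Kh\alpha$ iff $s\Vdash\alpha$, and for $\alpha\in\PL$ we have $\M_s,w\vDash\alpha$ iff $w\in|\alpha|$. Note also that $\K\Box$ quantifies over all pointed submodels.

Call $\M$ \emph{$\kappa$-bounded} if every $S(p)$ has at most $\kappa$ elements. Then each $V(p)$ is \emph{generated} by at most $\kappa$ states, meaning that it consists of their subsets. Conversely, if $V(p)$ is generated by a family $G$, we obtain it by taking $S(p)=G$ and $R(w,p)=\{g\in G\mid w\in g\}$. We may therefore pass freely between the two kinds of model. Submodels of $\kappa$-bounded models are $\kappa$-bounded.

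\subsection{The logics}

For a cardinal $\kappa\geq1$, let $\DD_\kappa$ be the set of $\DELKh$-formulas valid in all $\kappa$-bounded models. Let $\TT_\kappa$ be the set of $\alpha\in\PL^\otimes$ such that $R(W,\alpha)\neq\emptyset$ in all such models, and let $\LL_\kappa=\TT_\kappa\cap\PL$. So $\alpha\in\LL_\kappa$ iff $\Kh\alpha\in\DD_\kappa$. The subscript $\fin$ refers to models in which every $S(p)$ is finite, and the subscript $\infty$ to all models. The logic axiomatized in \cite{WWW} is $\DD_1$, inquisitive logic is $\LL_1$, and Skvortsov's logic is $\LL_\infty$.

\begin{theorem}[Main theorem]\label{thm.main}
\begin{enumerate}
\item For finite $n$, the logics $\LL_n,\TT_n,\DD_n$ are decidable. The logics $\LL_\fin,\TT_\fin,\DD_\fin$ are $\Pi^0_1$-complete.
\item If $\aleph_0\leq\kappa<\cc$, then $\LL_\kappa,\TT_\kappa,\DD_\kappa$ are $\Pi^1_1$-hard.
\item If $\kappa\geq\cc$, then $\LL_\kappa=\LL_\infty$, and this logic is axiomatized by the system $\SP$ of Section \ref{sec.ax}. True second-order arithmetic is many-one reducible to $\TT_\kappa$ and to $\DD_\kappa$.
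\item $\TT_\infty$ and $\DD_\infty$ are many-one equivalent to validity in full second-order logic.
\end{enumerate}
\end{theorem}

Item 1 is included for comparison and can be settled at once. Given a formula, identify two worlds when they have the same resolutions for all of its letters, and let $g$ be the quotient map. Then $R(s,\alpha)=R(g[s],\alpha)$ for every $\alpha$ in these letters. By induction, a $\DELKh$-formula in these letters has the same value at $\M_s,w$ as at the world $g(w)$ of the submodel on $g[s]$. For $\Box$, use that each $t\subseteq g[s]$ equals $g[s\cap g^{-1}[t]]$. The quotient has at most $2^k$ worlds, where $k$ is the total size of the relevant sets $S(p)$. This gives the upper bounds, and shows that $\LL_\fin$ is Medvedev's logic. Theorem \ref{thm.ml} gives the lower bounds.

Item 2 is Theorem \ref{thm.pi}. Items 3 and 4 follow from Theorems \ref{thm.comp} and \ref{thm.so}.

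\section{Axiomatizing the logic of arbitrary problems}\label{sec.ax}

\subsection{The proof system}

We extend $\PL$ by a constant $\uu$, with $s\Vdash\uu$ iff $s$ has at most one element. It expresses the problem of identifying the actual world: take $S(\uu)=W$ and $R(w,\uu)=\{w\}$. In this section $\alpha,\beta,\gamma,\delta$ range over the extended language, unless we say otherwise.

\begin{center}
System $\SP$\\[2pt]
\begin{tabular}{ll}
\textbf{Axioms}&\\
$\mathtt{INT}$& instances of intuitionistic theorems\\
$\mathtt{KP}$& $(\neg\alpha\to\beta\lor\gamma)\to(\neg\alpha\to\beta)\lor(\neg\alpha\to\gamma)$\\
$\mathtt{U1}$& $\neg\neg\uu$\\
$\mathtt{U2}$& $\uu\to\alpha\lor\neg\alpha$\\[3pt]
\textbf{Rules}&\\
$\mathtt{MP}$& from $\alpha$ and $\alpha\to\beta$ infer $\beta$\\[4pt]
$\mathtt{NAME}$& $\dfrac{\vdash\gamma\land(\neg q\to\alpha)\to\delta\lor(\neg q\to\beta)}{\vdash\gamma\to\delta\lor(\alpha\to\beta)}$\quad ($q$ a letter not in $\alpha,\beta,\gamma,\delta$)
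\end{tabular}
\end{center}

We write $\Gamma\vdash\alpha$ if $\vdash\bigwedge\Gamma_0\to\alpha$ for some finite $\Gamma_0\subseteq\Gamma$.

Each principle has an epistemic reading. $\mathtt{U1}$ says that there is an actual world to be identified. $\mathtt{U2}$ says that identifying it settles every problem. In $\mathtt{NAME}$, the formula $\neg q\to\alpha$ says that the agent would know how to resolve $\alpha$ if she were told $\neg q$. So the rule says that she knows how to resolve $\alpha\to\beta$ provided that any information enabling her to resolve $\alpha$ also enables her to resolve $\beta$.

\begin{theorem}[Soundness]
If $\Gamma\vdash\alpha$ then $\Gamma\Vdash\alpha$.
\end{theorem}
\begin{proof}
The axioms are valid by Proposition \ref{prop.basic}, and $\mathtt{MP}$ preserves validity. Suppose the conclusion of $\mathtt{NAME}$ is not valid. Then there are states $t\subseteq s$ with $s\Vdash\gamma$, $s\nVdash\delta$, $t\Vdash\alpha$ and $t\nVdash\beta$. Redefine $V(q)$ as $\wp(W\setminus t)$, which does not affect these four facts. Now $s\setminus|q|=t$, so $s\Vdash\neg q\to\alpha$ and $s\nVdash\neg q\to\beta$. Hence the premise is not valid.
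\end{proof}

\begin{theorem}[Completeness]\label{thm.comp}
If $\Gamma\nvdash\alpha_0$, then there is a support model with $W$ countable such that $W\Vdash\Gamma$ and $W\nVdash\alpha_0$. Hence $\SP$ is strongly complete, and for every $\kappa\geq\cc$ its $\uu$-free theorems are exactly the members of $\LL_\kappa=\LL_\infty$.
\end{theorem}
\begin{proof}
Theoremhood is invariant under permutations of the letters. After renaming, we may therefore assume that infinitely many letters do not occur in $\Gamma$.

\emph{Step 1: a theory with names.} Call a pair of sets of formulas \emph{consistent} if there is no theorem $\gamma\to\delta$ with $\gamma$ a conjunction of members of the left set and $\delta$ a disjunction of members of the right set. Start from the pair $(\Gamma,\{\alpha_0\})$ and go through all formulas $\chi$ in turn. Add $\chi$ to a side on which it preserves consistency. There is such a side, since $\gamma\land\chi\to\delta$ and $\gamma\to\delta\lor\chi$ together yield $\gamma\to\delta$. If $\chi$ is an implication $\alpha\to\beta$ and has gone to the right, take a letter $q$ that does not yet occur. Add $\neg q\to\alpha$ to the left and $\neg q\to\beta$ to the right. By $\mathtt{NAME}$ the pair stays consistent.

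Let $T$ be the final left set. It contains $\Gamma$ and all theorems, is closed under $\mathtt{MP}$, and omits $\alpha_0$ and $\bot$. It is prime: if it contains a disjunction, it contains one of the disjuncts.

\emph{Step 2: the algebra of names.} Write $\alpha\leq\beta$ for $(\alpha\to\beta)\in T$, and identify formulas that are equivalent in this preorder. The result is a countable Heyting algebra. Its elements of the form $\neg\chi$ make up a non-trivial Boolean algebra $B$ under the same order, with bottom $\bot$, top $\top$ and join $b\oplus c=\neg\neg(b\lor c)$. For $b\in B$ we have:
\begin{enumerate}
\item[(i)] If $b\leq\alpha\lor\beta$, then $b\leq\alpha$ or $b\leq\beta$.
\item[(ii)] If $b\nleq\alpha\to\beta$, then some $c\in B$ satisfies $c\leq b$, $c\leq\alpha$ and $c\nleq\beta$.
\item[(iii)] $B$ is atomic, and its atoms are exactly its non-zero elements below $\uu$.
\end{enumerate}
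Here (i) follows from $\mathtt{KP}$ and primeness. For (ii), the implication $b\land\alpha\to\beta$ is not in $T$, and we take for $c$ the formula $\neg q$ chosen for it in Step 1. For (iii), let $c\in B$ be non-zero and below $\uu$. By $\mathtt{U2}$ and (i), $c\leq d$ or $c\leq\neg d$ for each $d\in B$, so $c$ is an atom. If $b\neq\bot$, then $b\nleq\uu\to\bot$ by $\mathtt{U1}$, so (ii) gives such a $c$ below $b$. If $b$ is itself an atom, then $c=b$.

\emph{Step 3: the model.} Let $W$ be the set of atoms of $B$, and put $\hat b=\{a\in W\mid a\leq b\}$. By (iii), the map $b\mapsto\hat b$ is a Boolean embedding of $B$ into $\wp(W)$ whose image contains all singletons. We define $V$ by requiring the following equivalence for letters, and prove it for all $\alpha$:
$$t\Vdash\alpha\iff b\leq\alpha\text{ for all }b\in B\text{ with }\hat b\subseteq t\qquad(t\subseteq W).\eqno(*)$$
The resulting $V(p)$ contains $\emptyset$ and is closed under subsets. We argue by induction on $\alpha$.
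\begin{itemize}
\item The case of $\land$ is trivial. The case of $\bot$ holds because singletons are in the image.
\item If $t$ has at most one element and $\hat b\subseteq t$, then $b$ is $\bot$ or an atom, so $b\leq\uu$. If $t$ contains distinct $a,a'$, then $b=a\oplus a'$ has $\hat b\subseteq t$, and $b\nleq\uu$ by (iii).
\item For $\alpha\lor\beta$, the direction from left to right is clear. If $t$ supports neither disjunct, there are $b,c$ with $\hat b,\hat c\subseteq t$, $b\nleq\alpha$ and $c\nleq\beta$. Then $\widehat{b\oplus c}\subseteq t$, and $b\oplus c\nleq\alpha\lor\beta$ by (i).
\item Suppose the right side of $(*)$ holds for $\alpha\to\beta$, and let $t'\subseteq t$ support $\alpha$. Each $b$ with $\hat b\subseteq t'$ is below both $\alpha$ and $\alpha\to\beta$, hence below $\beta$. So $t'\Vdash\beta$. Conversely, suppose $\hat b\subseteq t$ and $b\nleq\alpha\to\beta$, and take $c$ as in (ii). Then $\hat c\subseteq t$, and the induction hypothesis gives $\hat c\Vdash\alpha$ and $\hat c\nVdash\beta$.
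\end{itemize}
Taking $t=W$ in $(*)$, we get $W\Vdash\alpha$ iff $\alpha\in T$. Finally, $W$ is countable, so the model is $\cc$-bounded.
\end{proof}

\subsection{Static knowledge and the universal quantifier}

The $\Box$-free fragment of $\DELKh$ can now be axiomatized in the style of \cite{WWW}. Let $\mathsf{SKh}$ consist of $\mathsf{S5}$ for $\K$, the rule ``from $\vdash_\SP\alpha$ infer $\Kh\alpha$'', and the following axioms, all with $\alpha,\beta\in\PL$:
$$\begin{array}{lll}
\Kh\alpha\to\K\alpha&\quad\K\neg\alpha\to\Kh\neg\alpha&\quad\Kh\alpha\to\K\Kh\alpha\\
\Kh(\alpha\land\beta)\lra\Kh\alpha\land\Kh\beta&\quad\Kh(\alpha\lor\beta)\lra\Kh\alpha\lor\Kh\beta&\quad\Kh(\alpha\to\beta)\to(\Kh\alpha\to\Kh\beta)
\end{array}$$

\begin{corollary}
$\mathsf{SKh}$ axiomatizes the $\Box$-free fragment of $\DD_\infty$.
\end{corollary}
\begin{proof}
Soundness follows from Propositions \ref{prop.basic} and \ref{prop.corr}. The system proves $\Kh\alpha\lra\K\Kh\alpha$, $\K\alpha\lra\Kh\neg\neg\alpha$, $\Kh\top$ and $\neg\Kh\bot$. By the usual elimination of nested modalities in $\mathsf{S5}$, each formula is therefore provably equivalent to a conjunction of clauses $\alpha\lor\neg\Kh\beta\lor\Kh\gamma$ with $\alpha,\beta,\gamma\in\PL$.

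Suppose such a clause is valid. Since the truth of $\Kh$-formulas does not depend on the world, $\Kh\beta\to\K\alpha\lor\Kh\gamma$ is valid too. Hence $\beta\Vdash\neg\neg\alpha\lor\gamma$. By Theorem \ref{thm.comp} the system proves $\Kh(\beta\to\neg\neg\alpha\lor\gamma)$, and the clause follows from the axioms.
\end{proof}

Next add predicate letters and $\forall$ to the language of $\SP$, keeping the propositional letters as nullary predicates. A model now has a non-empty domain of individuals, and treats each atomic sentence with parameters from that domain as a letter. We let $S(\forall x\alpha)$ and $R(w,\forall x\alpha)$ be the products of the sets $S(\alpha(d))$ and $R(w,\alpha(d))$ over all individuals $d$. By choice, $s\Vdash\forall x\alpha$ iff $s\Vdash\alpha(d)$ for all $d$. Let $\mathsf{SQ}$ extend $\SP$ by the intuitionistic axioms and generalization rule for $\forall$, and by the schema $\forall x(\delta\lor\alpha)\to\delta\lor\forall x\alpha$ with $x$ not free in $\delta$.

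\begin{theorem}
$\mathsf{SQ}$ is sound and strongly complete for sentences of this language.
\end{theorem}
\begin{proof}
Soundness is as before. For completeness we repeat the proof of Theorem \ref{thm.comp}, identifying formulas that differ only in their bound variables. In Step 1, when $\forall x\alpha$ goes to the right, we also add $\alpha[y/x]$ to the right for a fresh variable $y$. Generalization and the new schema show that consistency is preserved.

For $b\in B$, the formula $b\to\forall x\alpha$ is equivalent to $\forall x(b\to\alpha)$, where $x$ is chosen not free in $b$. Hence $b\leq\forall x\alpha$ iff $b\leq\alpha[y/x]$ for all variables $y$. Take the variables as the individuals. Then $(*)$ for $\forall x\alpha$ follows from $(*)$ for its instances by exchanging two universal quantifiers.
\end{proof}

\section{The limits of axiomatization}\label{sec.lim}

All our lower bounds use one encoding of first-order structures. We then add a constraint that forces finiteness, or one that forces a full powerset.

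\subsection{Encoding first-order structures}

Let $\theta$ be a sentence in a finite relational vocabulary with equality. We first remove repeated variables in atoms by using equality, and then introduce new predicates for subformulas in the usual way. So we may assume that $\theta$ is a conjunction of sentences
$$\forall x_I\,\chi\qquad\text{and}\qquad\forall x_I\exists x_j\,\chi.$$
Here $x_I$ lists the variables with indices in a non-empty set $I$, and $j\notin I$. The matrix $\chi$ is built by $\neg$ and $\land$ from atoms that contain at least one variable and no variable twice. This transformation only expands the models, so it affects neither their size nor the properties considered below.

Let $r\geq2$ bound the arities, and choose $n\geq3r$ so that all variables are among $x_1,\dots,x_n$. From now on an \emph{atom} $\rho$ is any atomic formula of the above kind in these variables. We add to $\theta$ the following valid conjuncts, for all $i\neq j$:
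\begin{enumerate}
\item[(E1)] $\forall x_i\exists x_j\ x_i=x_j$;
\item[(E2)] the universal closure of $x_i=x_j\lra x_j=x_i$;
\item[(E3)] the universal closure of $x_i=x_j\to(\rho\lra\rho[x_j/x_i])$, for each atom $\rho$ containing $x_i$ but not $x_j$.
\end{enumerate}

A \emph{sorted structure} consists of disjoint non-empty sets $W_1,\dots,W_n$, with $x_i$ ranging over $W_i$, and an arbitrary relation on the appropriate sorts for each atom. Equality atoms receive no special treatment. The following routine lemma is proved in Appendix \ref{sec.app}.

\begin{lemma}\label{lem.sort}
If a sorted structure satisfies (E1)--(E3), then there are an ordinary structure $\A$ and surjections $\pi_i:W_i\to\A$ such that an atom holds of a tuple iff it holds in $\A$ of the image of that tuple. Consequently, if the sorted structure satisfies $\theta$, then $\A\vDash\theta$.
\end{lemma}

Take distinct letters $a_1,\dots,a_n,o,m,f$, and a further letter $p_\rho$ for each atom $\rho$. In a support model put $W_i=|a_i|$, and suppose that these sets are disjoint and non-empty. Write $\bar a_i$ for $\neg\neg a_i$, so that $s\Vdash\bar a_i\to\gamma$ iff $s\cap W_i\Vdash\gamma$.

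An \emph{$I$-tuple in $s$} is a choice of one world from $s\cap W_i$ for each $i\in I$. We identify it with the state consisting of the chosen worlds. If $\rho$ has the variables $x_J$, we say that $\rho$ holds of a $J$-tuple iff that tuple supports $p_\rho$. This defines a sorted structure.

Let $\delta_I=\bigvee_{i\in I}\neg a_i$. A state fails to support $\delta_I$ iff it contains an $I$-tuple. By persistence,
$$s\Vdash\gamma\to\delta_I\iff\text{no $I$-tuple in $s$ supports }\gamma.\eqno(\dagger)$$
For quantifier-free $\chi$ with variables among $x_I$, define
$$[\rho]_I=(p_\rho\to\delta_J)\to\delta_I,\qquad[\neg\chi]_I=[\chi]_I\to\delta_I,\qquad[\chi\land\chi']_I=[\chi]_I\land[\chi']_I,$$
where $x_J$ are the variables of $\rho$. By $(\dagger)$ and induction on $\chi$,
$$s\Vdash[\chi]_I\iff\text{every $I$-tuple in $s$ satisfies }\chi.\eqno(\ddagger)$$
We omit $I$ when it is the set of indices of the variables in $\chi$.

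Let $\theta^-=\bigvee_{j\leq n}(\bar a_j\to m)$. Let $\theta^+$ be the conjunction of:
\begin{itemize}
\item $\neg\neg o$, and $\neg(a_i\land a_j)$ for all $i\neq j$;
\item $[\chi]_I$, for each conjunct $\forall x_I\,\chi$ of $\theta$;
\item $\bigl(\bigwedge_{i\in I}(\bar a_i\to o)\land[\neg\chi]_{I\cup\{j\}}\bigr)\to\bigl(\delta_I\lor(\bar a_j\to m)\bigr)$, for each conjunct $\forall x_I\exists x_j\,\chi$ of $\theta$.
\end{itemize}
Informally, $o$ means ``at most one world'' and $m$ means ``some world is missing''. A model \emph{encodes} $\theta$ if $W\Vdash\theta^+$ and $W\nVdash\theta^-$.

Given an ordinary structure $\A$, its \emph{standard model} has $W=\A\times\{1,\dots,n\}$, $W_i=\A\times\{i\}$ and $V(a_i)=\wp(W_i)$. The family $V(p_\rho)$ is generated by $\emptyset$ and the tuples whose first components satisfy $\rho$ in $\A$. The family $V(o)$ consists of the states with at most one element, and $V(m)$ of the proper subsets of the sets $W_j$. All other letters get $\{\emptyset\}$. The family $V(m)$ is generated by the sets $W_j\setminus\{w\}$, so this model is $\max(|\A|,\aleph_0)$-bounded.

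\begin{lemma}\label{lem.enc}
\begin{enumerate}
\item If a model encodes $\theta$, then all singletons support $o$, no $W_j$ supports $m$, the $W_j$ are disjoint and non-empty, and the sorted structure satisfies $\theta$.
\item If $\A\vDash\theta$, then the standard model of $\A$ encodes $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, $W\nVdash\theta^-$ means that no $W_j$ supports $m$, so no $W_j$ is empty. The first group of conjuncts of $\theta^+$ gives the claims about $o$ and disjointness. The universal conjuncts of $\theta$ hold by $(\ddagger)$. Suppose $\forall x_I\exists x_j\,\chi$ fails at an $I$-tuple $t$. Then $s=t\cup W_j$ supports each $\bar a_i\to o$ with $i\in I$, and it supports $[\neg\chi]_{I\cup\{j\}}$. It does not support $\delta_I$. Hence $W_j\Vdash m$, a contradiction.

For item 2, only the last group of conjuncts needs comment. Suppose $s$ supports the antecedent but not $\delta_I$. Then $s$ contains exactly one $I$-tuple. This tuple has a witness $v\in W_j$ for $\chi$, and $v\notin s$ by $(\ddagger)$. So $s\cap W_j$ is a proper subset of $W_j$, and it supports $m$.
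\end{proof}

For a model that encodes $\theta$, we write $\A$ and $\pi_i$ for the structure and maps given by Lemma \ref{lem.sort}. For a standard model we take the original structure and the projections. In both arguments below we use the formula
$$\Cons=[\neg\,x_2=x_3].$$
A state supports $\Cons$ iff no element of $\A$ has a copy in both its $W_2$-part and its $W_3$-part. Such a state can record a choice of ``yes'' or ``no'' for elements of $\A$. For $Z\subseteq Y\subseteq\A$, put
$$s(Z,Y)=\pi_2^{-1}[Z]\cup\pi_3^{-1}[Y\setminus Z].$$
This state supports $\Cons$. If $Z\neq Z'$, then $s(Z,Y)\cup s(Z',Y)$ does not.

\subsection{Fewer than continuum many resolutions}

Suppose the vocabulary contains a binary symbol $<$. Call $\A$ \emph{left-finite} if each element has only finitely many $<$-predecessors. Let
$$\Fin=(f\to\Cons)\land\Bigl(\bigl((\bar a_1\to o)\land[x_2<x_1]\land[x_3<x_1]\land\Cons\bigr)\to(\neg a_1\lor f)\Bigr),$$
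and let $\theta^{\Fin}$ be the $\PL$-formula $\theta^+\land\Fin\to\theta^-$.

\begin{lemma}\label{lem.fin}
Let $\aleph_0\leq\kappa<\cc$. If $\theta$ has a countable left-finite model, then $\theta^{\Fin}\notin\LL_\kappa$. If $\theta^{\Fin}\notin\LL_\kappa$, then $\theta$ has a left-finite model.
\end{lemma}
\begin{proof}
Take the standard model of a countable left-finite $\A\vDash\theta$. Let $V(f)$ consist of the states that support $\Cons$ and have finite intersection with $W_2\cup W_3$. This family is generated by countably many states, namely those of its members that contain all worlds outside $W_2\cup W_3$.

Clearly $W\Vdash f\to\Cons$. Suppose $s$ supports the antecedent of the second conjunct of $\Fin$ and meets $W_1$. Then $s\cap(W_2\cup W_3)$ consists of copies of predecessors of one element, so it is finite, and $s\Vdash f$. Thus $W\Vdash\Fin$, and $W\nVdash\theta^{\Fin}$ by Lemma \ref{lem.enc}.

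Conversely, suppose $\theta^{\Fin}\notin\LL_\kappa$. Passing to a submodel, we obtain a $\kappa$-bounded model that encodes $\theta$ and has $W\Vdash\Fin$. Suppose that some $\pi_1(w)$ has an infinite set $Y$ of predecessors in $\A$. For each $Z\subseteq Y$, the state $\{w\}\cup s(Z,Y)$ supports the antecedent of the second conjunct and does not support $\neg a_1$. So it supports $f$.

There are at least $\cc$ sets $Z$, while $V(f)$ has at most $\kappa$ generators. Hence one generator contains $s(Z,Y)\cup s(Z',Y)$ for some $Z\neq Z'$. This generator supports $f$ but not $\Cons$, a contradiction. So $\A$ is a left-finite model of $\theta$.
\end{proof}

\begin{theorem}\label{thm.pi}
If $\aleph_0\leq\kappa<\cc$, then $\LL_\kappa$ is $\Pi^1_1$-hard. Hence so are $\TT_\kappa$ and $\DD_\kappa$.
\end{theorem}
\begin{proof}
Consider first-order sentences $\sigma$ of arithmetic with an extra unary predicate $X$. The set of those $\sigma$ that hold in $\mathbb{N}$ for some interpretation of $X$ is $\Sigma^1_1$-complete. Let $\theta$ be the relational form of $\sigma$, together with axioms saying that $<$ is a strict linear order with least element $0$ in which every element has an immediate successor, and that $+$ and $\times$ satisfy their recursion equations. A left-finite model of these axioms has order type $\omega$, so it is the standard one. By Lemma \ref{lem.fin}, $\sigma$ belongs to the above set iff $\theta^{\Fin}\notin\LL_\kappa$.
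\end{proof}

\begin{corollary}
There is a formula $\alpha\in\PL$ such that, for all infinite $\kappa$, we have $\alpha\in\LL_\kappa$ iff $\kappa<\cc$. Moreover, $\LL_{\aleph_1}$ is recursively axiomatizable iff the continuum hypothesis holds.
\end{corollary}
\begin{proof}
Let $\theta$ axiomatize dense linear orders without endpoints, and let $\alpha=\theta^{\Fin}$. By Lemma \ref{lem.fin}, $\alpha\in\LL_\kappa$ whenever $\kappa<\cc$. On the other hand, $\alpha$ fails in the standard model of the rationals if $V(f)$ consists of all states supporting $\Cons$. That model is countable, hence $\cc$-bounded. The second claim follows from Theorems \ref{thm.comp} and \ref{thm.pi}.
\end{proof}

\subsection{Tensor and updates}

Now suppose the vocabulary contains a unary symbol $P$ and a binary symbol $E$. Call $\A$ \emph{full} if every $Z\subseteq P^\A$ has the form $\{d\in P^\A\mid d\,E\,b\}$ for some $b\in\A$. Put
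$$\Part=[Px_2]\land[Px_3]\land\Cons,\qquad\Code=[x_2\,E\,x_1]\land[\neg\,x_3\,E\,x_1].$$

\begin{lemma}\label{lem.wit}
In a model that encodes $\theta$, the structure $\A$ is full iff the following holds:
\begin{enumerate}
\item[(W)] for every $t\subseteq W\setminus W_1$ with $t\Vdash\Part$ there is $w\in W_1$ with $t\cup\{w\}\Vdash\Code$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given (W) and $Z\subseteq P^\A$, apply (W) to $t=s(Z,P^\A)$. By $(\ddagger)$, the element $\pi_1(w)$ codes $Z$. Conversely, let $\A$ be full and $t\Vdash\Part$. Put $Z=\pi_2[t\cap W_2]$. Then $Z\subseteq P^\A$ and $\pi_3[t\cap W_3]\subseteq P^\A\setminus Z$. So any $w$ such that $\pi_1(w)$ codes $Z$ will do.
\end{proof}

Condition (W) asks for a world that can be added to $t$ while \emph{all} of $t$ is kept. Both the tensor and the update modality can enforce this. Define
$$\begin{aligned}
\mathsf{Split}&=(\neg a_1\to\Part)\to\bigl(\Code\otimes(\bar a_1\land m)\bigr),\\
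\mathsf{Learn}&=\K\Box\Bigl(\neg\Kh(\bar a_1\to m)\land\Kh(\neg a_1\to\Part)\to\hK\bigl(a_1\land\Box(\Kh(\bar a_1\to o)\to\Kh\,\Code)\bigr)\Bigr).
\end{aligned}$$

\begin{lemma}\label{lem.full}
In a model that encodes $\theta$, each of the conditions $W\Vdash\mathsf{Split}$ and $\M\vDash\mathsf{Learn}$ implies (W). In a standard model, (W) implies both conditions.
\end{lemma}
\begin{proof}
Let the model encode $\theta$, let $t\subseteq W\setminus W_1$ support $\Part$, and put $s=t\cup W_1$. Then $s\Vdash\neg a_1\to\Part$. Recall that $W_1\nVdash m$.
\begin{itemize}
\item Suppose $W\Vdash\mathsf{Split}$. Then $s=s'\cup s''$ with $s'\Vdash\Code$, $s''\subseteq W_1$ and $s''\Vdash m$. As $W_1\nVdash m$, there is $w\in W_1\setminus s''$. So $t\cup\{w\}\subseteq s'$, and $t\cup\{w\}\Vdash\Code$.
\item Suppose $\M\vDash\mathsf{Learn}$. The antecedent inside $\K\Box$ holds in $\M_s$. So there is $w\in W_1$ with $\M_s,w\vDash\Box(\Kh(\bar a_1\to o)\to\Kh\,\Code)$. The submodel on $t\cup\{w\}$ satisfies $\Kh(\bar a_1\to o)$, since $\{w\}\Vdash o$. Hence $t\cup\{w\}\Vdash\Code$.
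\end{itemize}
Now assume (W) in a standard model. Let $s\Vdash\neg a_1\to\Part$, put $t=s\setminus W_1$, and take $w$ as in (W).
\begin{itemize}
\item The state $s$ is the union of $s\cap(t\cup\{w\})$ and $(s\cap W_1)\setminus\{w\}$. The former supports $\Code$. The latter is a proper subset of $W_1$, so it supports $\bar a_1\land m$. This proves $W\Vdash\mathsf{Split}$.
\item If moreover $s\nVdash\bar a_1\to m$, then $W_1\subseteq s$, so $w\in s$. Let $w\in s'\subseteq s$ and $s'\Vdash\bar a_1\to o$. Then $s'\cap W_1=\{w\}$, so $s'\subseteq t\cup\{w\}$ and $s'\Vdash\Code$. Thus $w$ witnesses the $\hK$-formula in $\M_s$. This proves $\M\vDash\mathsf{Learn}$.
\end{itemize}
\end{proof}

\begin{theorem}\label{thm.so}
$\TT_\infty$ and $\DD_\infty$ are many-one equivalent to validity in full second-order logic. For every $\kappa\geq\cc$, true second-order arithmetic is many-one reducible to $\TT_\kappa$ and to $\DD_\kappa$.
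\end{theorem}
\begin{proof}
Consider the formulas
$$\theta^{\otimes}=(\theta^+\land\mathsf{Split}\to\theta^-),\qquad\theta^{\Box}=(\Kh\theta^+\land\mathsf{Learn}\to\Kh\theta^-).$$
If either fails in some model, then $\theta$ has a full model, by Lemmas \ref{lem.sort}, \ref{lem.enc}, \ref{lem.wit} and \ref{lem.full}. For $\theta^\otimes$ we first pass to a submodel that supports the antecedent but not the consequent. Conversely, by the last three of these lemmas, if $\theta$ has a full model $\A$, then both formulas fail in a $\max(|\A|,\aleph_0)$-bounded model.

It remains to apply the standard reduction of second-order logic to a single powerset (cf.\ \cite{Hin}). Let $\psi$ be a relational second-order sentence. Add new symbols $P$ and $E$, a unary symbol $D$, and a $(k+1)$-ary symbol $C_k$ for each arity $k$ of a relation variable in $\psi$. Form $\psi'$ by relativizing the first-order quantifiers to $D$, replacing each quantifier over a $k$-ary relation $X$ by an unrestricted first-order quantifier over a variable $z_X$, and replacing $X(\vec y)$ by $\exists y\,(C_k(\vec y,y)\land y\,E\,z_X)$. Let $\theta$ say that $D$ is non-empty, that each $C_k$ is the graph of an injection from $D^k$ into $P$, and that $\psi'$ holds.

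In a full model of $\theta$ every relation on $D$ has a code, so the substructure on $D$ satisfies $\psi$. Conversely, a model of $\psi$ with domain $D$ yields a full model of $\theta$ on $D\sqcup P\sqcup\wp(P)$, where $|P|=\max(|D|,\aleph_0)$. Hence $\neg\psi$ is valid iff $\theta^\otimes\in\TT_\infty$, and also iff $\theta^\Box\in\DD_\infty$.

Now let $\psi$ be the conjunction of the second-order Peano axioms and $\neg\sigma$. All models of $\psi$ are countable, so the full model just constructed has size $\cc$. Thus for $\kappa\geq\cc$, the sentence $\sigma$ is true iff $\theta^\otimes\in\TT_\kappa$, and also iff $\theta^\Box\in\DD_\kappa$.

For the upper bound, restrict a resolution model to the finitely many letters of a given formula. It is then a many-sorted first-order structure. The clauses for support and for $\K$, $\Kh$ and $\Box$ quantify only over worlds, sets of worlds and resolutions of letters. So they translate the formula effectively into a second-order sentence that is valid iff the formula is.
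\end{proof}

There is a second-order sentence that is valid iff the continuum hypothesis holds \cite{Sha}. Theorem \ref{thm.so} therefore gives:

\begin{corollary}
There is a formula of $\PL^\otimes$ that is supported in all models iff the continuum hypothesis holds. There is likewise a formula of $\DELKh$ that is valid iff the continuum hypothesis holds.
\end{corollary}

\section{Related work}\label{sec.rel}

\subsection{Logics of problems}

That $\LL_\infty$ is recursively axiomatizable and compact is due to Skvortsov \cite{Skv}. The idea behind Step 3 of Theorem \ref{thm.comp}, comparing a full powerset with an atomic semilattice of sets, also goes back to that paper. What we add is the finite calculus, its extensions, and the fact that continuum many resolutions are needed.

The rule $\mathtt{NAME}$ belongs to the family of fresh-letter rules that includes Gabbay's irreflexivity rule \cite{Gab} and the density rule of Takeuti and Titani \cite{TT}. Chen and Ding \cite{CD} use a rule of this family for the logics of individual finite Medvedev frames. In its meaning, $\mathtt{NAME}$ is closest to the rules for quantified announcements \cite{APAL,vDF}. The axioms for $\uu$ play the role of Fine's atomicity axiom for propositional quantifiers \cite{Fine}.

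Almeida and Knudstorp \cite{AK} and, independently, Pawlowski \cite{Paw} proved Medvedev's logic undecidable by tiling reductions, and \cite{AK} treats Skvortsov's logic as well. Lemma \ref{lem.enc} is in the spirit of these reductions. Combined with the theorems of Trakhtenbrot and Church it gives those results again, and we claim no novelty for this. Our higher lower bounds come from Lemmas \ref{lem.fin} and \ref{lem.full}.

\subsection{Team semantics and modal logics of sets}

The connectives of $\PL^\otimes$ are among those that Abramsky and V\"a\"an\"anen \cite{AV} obtained from the algebra of downward closed families of teams, and $\TT_\infty$ is the set of their laws over arbitrary sets. With unique resolutions, the tensor has a complete epistemic treatment \cite{Tensor}. Theorem \ref{thm.so} shows that no such treatment exists for arbitrary problems.

Ciardelli and Kontinen \cite{CK} proved that inquisitive first-order logic, which has an inquisitive existential quantifier, is not recursively axiomatizable. In $\mathsf{Split}$, the tensor does the work of such a quantifier without any variables. The system $\mathsf{SQ}$ shows that the universal quantifier does no harm, even when atoms express arbitrary problems.

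Thomason \cite{Tho} reduced second-order logic to modal consequence over Kripke frames, using a premise that varies with the input. In Theorem \ref{thm.so} the logic is fixed. The theorem also transfers to a classical modal logic of sets. Consider the frames $\wp(W)$, with a constant $\mathbf{0}$ true only at $\emptyset$, and a modality $\circ$ such that $\phi\circ\psi$ holds exactly at unions of a $\phi$-state and a $\psi$-state. Then $\boxminus\phi=\neg(\neg\phi\circ\top)$ says that $\phi$ holds at all subsets. We embed $\TT_\infty$ by translating $p$ as $\boxminus(p\lor\mathbf{0})$, $\bot$ as $\mathbf{0}$, implication as $\boxminus$ of material implication, and $\otimes$ as $\circ$. So the modal logic of set union over full powersets is as hard as second-order logic. Its undecidability was proved by Knudstorp \cite{Knu}. Over arbitrary Boolean algebras, by contrast, a richer language has a complete axiomatization \cite{GV}.

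\section{Conclusions}\label{sec.conc}

We have determined how far the axiomatic approach of \cite{WWW} extends once problems may have many candidate solutions. For arbitrary problems, the intuitionistic connectives, static knowledge and the universal quantifier admit finite calculi. Unrestricted updates and the tensor each lead to second-order logic. Infinite bounds below the continuum, including the countable one, destroy axiomatizability even for the intuitionistic connectives.

Several questions remain open.
\begin{itemize}
\item For $\LL_{\aleph_0}$ we have only a lower bound. What is its exact complexity?
\item Can $\uu$ be removed from $\SP$ in favour of finitely many axioms and rules in $\PL$ itself?
\item Which fragments of $\DD_\infty$ between the static language and the full one are axiomatizable?
\item The tensor breaks the equivalence $(*)$. Is every connective that breaks it an obstacle to axiomatization?
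\end{itemize}

\appendix
\section{Proof of Lemma \ref{lem.sort}}\label{sec.app}

\begin{proof}
For $w\in W_i$ and $v\in W_j$ with $i\neq j$, write $w\approx v$ if the atom $x_i=x_j$ holds of $w$ and $v$. By (E2), $\approx$ is symmetric. By (E3), if $w\approx z\approx v$ and $w,v$ have different sorts, then $w\approx v$. Let $\sim$ be the equivalence relation generated by $\approx$ on the union of the sorts.

We claim that $w\sim v$ implies $w\approx v$ whenever $w$ and $v$ have different sorts. Take a shortest $\approx$-path $w_0,\dots,w_k$ from $w$ to $v$. Each $w_{l+2}$ has the same sort as $w_l$, since otherwise the path could be shortened. So $k$ is odd. If $k\geq3$, use (E1) to choose $z\approx w_1$ in a third sort. We obtain in turn $z\approx w_0$, $z\approx w_2$, $z\approx w_3$ and $w_0\approx w_3$, which shortens the path. Hence $k=1$.

Let the universe of $\A$ be the set of $\sim$-classes, and let $\pi_i$ send each $w\in W_i$ to its class. By (E1), each $\pi_i$ is surjective. By the claim, equality atoms are interpreted correctly.

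Let $Q$ be a relation symbol of arity $k\leq r$, and let $c_1,\dots,c_k$ be classes. A \emph{placement} consists of distinct indices $i_1,\dots,i_k$ and elements $w_l\in c_l\cap W_{i_l}$. It assigns a truth value to the atom $Q(x_{i_1},\dots,x_{i_k})$. By (E3) and the claim, this value is unchanged when one $w_l$ is replaced by a member of $c_l$ from a sort not currently in use. Two placements use at most $2r$ sorts, and $n\geq3r$. So both can be moved, one element at a time, to a common placement in $k$ other sorts. All placements therefore give the same value, and we take it as the value of $Q(c_1,\dots,c_k)$ in $\A$.

This proves the statement about atoms. Since the $\pi_i$ are surjective, each conjunct of $\theta$ has the same truth value in the two structures.
\end{proof}

\end{document}
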